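\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{coro}{Corollary}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\done}{\hfill$\blacksquare$\medskip}

\begin{document}

\title{Optimal Distortion of Weighted Trees in\\ Low-Dimensional Euclidean Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper determines the worst-case distortion of a tree with $n$ vertices and arbitrary edge lengths in $\RR^d$. For every fixed $d\ge2$ it is of order $n^{1/d}$. The best earlier upper bound, due to Gupta, was of order $n^{1/(d-1)}$. In the plane the bound thus drops from $n$ to the optimal $\sqrt n$, which was known for unit edge lengths. More generally, the worst case over trees with at most $n$ vertices and $\ell$ leaves is of order $\min\{n^{1/d},\ell^{1/(d-1)}\}$. The proofs treat an embedding as a packing of directions on a sphere, and show how many small subtrees can share one direction. Growing dimensions, applications and related open problems are also considered.
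\end{abstract}

\section{Introduction}

Trees with edge lengths describe evolutionary histories, hierarchical clusterings and many networks, and one often wants to represent their distances by points in two or three dimensions. The accuracy of such representations has been studied in several settings. Matou\v{s}ek (1990) showed that every $n$-point metric space embeds into the line with distortion $O(n)$, and into $\RR^d$ with distortion $O(n^{2/d}\log^{3/2}n)$. Gupta (2000) showed that, for fixed $d\ge 2$, a weighted tree with $\ell$ leaves embeds into $\RR^d$ with distortion $O(\ell^{1/(d-1)})$. Babilon et al.\ (2003) obtained the optimal bound $O(\sqrt n)$ in the plane for trees whose edges all have length one, and Bateni et al.\ (2007) extended it to unweighted outerplanar graphs. B\u{a}doiu et al.\ (2006) obtained $O(n^{1/d})$ for ultrametrics.

In this paper the edge lengths are arbitrary. Let $T$ be a finite tree with positive edge lengths, and let $\rho(u,v)$ be the length of the path between the vertices $u$ and $v$. The distortion of an injective map $f$ from the vertices to the Euclidean space $\RR^d$ is
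\begin{equation}
\mathrm{dist}(f)=\max_{u\ne v}\frac{\|f(u)-f(v)\|}{\rho(u,v)}\cdot\max_{u\ne v}\frac{\rho(u,v)}{\|f(u)-f(v)\|}.
\end{equation}
For $n,\ell\ge2$ put
\begin{equation}
c_d(n,\ell)=\sup_T\,\inf_f\,\mathrm{dist}(f),\qquad c_d(n)=c_d(n,n),
\end{equation}
where $T$ ranges over the weighted trees with at most $n$ vertices and at most $\ell$ leaves.

A star shows that $c_d(n)$ is at least of order $n^{1/d}$, while Gupta's theorem gives the upper bound $O(n^{1/(d-1)})$. This gap has been open since Gupta's work. It is widest in the plane, where the upper bound is no better than the one for an arbitrary metric space on a line. The bounds are reviewed in Matou\v{s}ek and Sidiropoulos (2010), and we know of no later improvement for weighted trees.

We close the gap up to a constant factor. It is shown that, for every fixed $d\geq 2$,
\[
c_d(n)\asymp n^{1/d}\qquad\text{and}\qquad c_d(n,\ell)\asymp\min\{n^{1/d},\,\ell^{1/(d-1)}\}.
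\]
The constant in the lower bounds is universal, and the one in the upper bounds is at most linear in $d$.

A related topic is the study of angles in random packing by Cai, Fan and Jiang (2013). They find the smallest angle among many directions in $\RR^d$ from the fact that a cap of angular radius $\theta$ has measure of order $\theta^{d-1}$. When the paths of a tree are sent along rays, the distortion is governed by the reciprocal of that smallest angle. The cap count then says that distortion $D$ allows about $D^{d-1}$ rays. A similar volume count limits the number of paths that can leave a ball, which gives the lower bound in terms of leaves. The cap count also shows what an optimal embedding has to achieve: if $n=D^d$, each ray must carry $D$ vertices, which may come from many different subtrees. The main new step is a way of making them share the ray with only a constant loss.

Section \ref{fixed} states the results for a fixed dimension and outlines the construction. Section \ref{grow} lets the dimension increase. Applications are collected in Section \ref{appl}. Section \ref{disc} describes the relation to earlier techniques and some remaining problems. All proofs are in Section \ref{proofs}.

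\section{The Case of a Fixed Dimension}\label{fixed}

Throughout, $d\ge2$, and $C$ denotes a universal constant. We first record what random directions achieve. The statement is an immediate consequence of the extreme law of Cai, Fan and Jiang (2013).

\begin{prop}[Random Directions]\label{random}
Consider the star with $\ell$ edges of length one. Let $f$ send its center to the origin and its leaves to independent uniform points of $\mathbb{S}^{d-1}$. For fixed $d$ and $x>0$,
\[
\lim_{\ell\to\infty}P\big(\mathrm{dist}(f)\le x\,\ell^{2/(d-1)}\big)=\exp\{-K(2/x)^{d-1}\},\qquad
K=\frac{\Gamma(\frac d2)}{4\sqrt\pi\,\Gamma(\frac{d+1}2)}.
\]
\end{prop}

So random directions give the exponent $2/(d-1)$. Well separated directions give $1/(d-1)$, and the cap count shows that no choice of points on the sphere does better. Our main result reaches the exponent $1/d$ for every tree.

\begin{theorem}[Optimal Distortion of Weighted Trees]\label{main}
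Every weighted tree with $n$ vertices embeds into $\RR^d$ with distortion at most $Cd\,n^{1/d}$. Consequently,
\begin{equation}
\tfrac12\big(n^{1/d}-1\big)\le c_d(n)\le Cd\,n^{1/d}.
\end{equation}
\end{theorem}

The lower bound is the usual volume bound for a star. Thus the star is the worst tree up to a constant factor, however widely the edge lengths are allowed to vary. In particular, $c_2(n)\asymp\sqrt n$ and $c_3(n)\asymp n^{1/3}$.

Gupta's bound depends only on the number of leaves, and it is better than Theorem \ref{main} when the leaves are few. The next result shows that the smaller of the two bounds is always the right one.

\begin{theorem}[Joint Dependence on Vertices and Leaves]\label{leaves}
For all $n,\ell\ge2$,
\begin{equation}
\frac1{336}\min\{n^{1/d},\ell^{1/(d-1)}\}\le c_d(n,\ell)\le Cd\,\min\{n^{1/d},\ell^{1/(d-1)}\}.
\end{equation}
\end{theorem}

The transition occurs at $\ell=n^{1-1/d}$. Above it, further leaves do not make the worst case harder. Below it, the volume bound $\ell^{1/d}$ is not attained in the worst case, and Gupta's exponent is optimal. The extremal trees consist of about $D^{d-1}$ paths joined at one vertex, each with $O(D)$ unevenly spaced vertices.

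\begin{remark}{\rm
The embedding in Theorem \ref{main} has two parts. Let $D=\lceil n^{1/d}\rceil$. One coordinate is a multiple of the depth, which we think of as time. The other $d-1$ coordinates move with integer slopes between $0$ and $2D$. These slopes separate all pairs of vertices, except for pairs within certain groups of at most $D$ vertices (Lemma \ref{slopes}).

Inside a group we change the depths by a bounded factor, so that its subtrees take turns on the time axis (Lemma \ref{share}). Each subtree owns a periodic set of time slots. A long edge can be stretched until the next slot of its subtree, but a short edge cannot. The slots are allocated so that short edges make up at most half the length of every path that starts at the foot of a subtree (Lemma \ref{flow}). This is what avoids a logarithmic loss.}
\end{remark}

\section{The Case of a Growing Dimension}\label{grow}

The constants in Theorems \ref{main} and \ref{leaves} are universal, so both results apply when $d$ depends on $n$.

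\begin{coro}\label{growing}
Let $d=d_n\ge2$ and $n\to\infty$.
\begin{itemize}
\item[{\rm (i).}] If $d\log d=o(\log n)$, then $\log c_d(n)=(1+o(1))\,d^{-1}\log n$.
\item[{\rm (ii).}] If $d^2\log d=o(\log n)$, then $c_d(n)=o(n^{1/(d-1)})$.
\end{itemize}
\end{coro}

Part (ii) gives a range of dimensions in which Theorem \ref{main} improves on Gupta's bound. Once $d^2$ is of order $\log n$ or larger, $n^{1/d}$ and $n^{1/(d-1)}$ agree up to a constant, and we claim no improvement.

The factor $d$ cannot be replaced by a constant in all dimensions, since complete binary trees need distortion of order $\sqrt{\log\log n}$ even in Hilbert space (Bourgain, 1986). Matou\v{s}ek (1999) proved the matching upper bound in Hilbert space for all weighted trees.

\section{Applications to Data Representation}\label{appl}

Often only some vertices of a tree are observed, such as the present-day species in a phylogeny. The bound then depends only on the number of observed points.

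\begin{coro}\label{subset}
Every $n$-point subset of a weighted tree embeds into $\RR^d$ with distortion at most $2Cd\,n^{1/d}$, where $C$ is as in Theorem \ref{main}.
\end{coro}

Ultrametrics are such subsets, so this contains the worst-case bound of B\u{a}doiu et al.\ (2006). By composition, an $n$-point metric space that embeds into a tree with distortion $A$ embeds into $\RR^d$ with distortion $O(Ad\,n^{1/d})$.

Theorem \ref{main} also gives the exact dimension needed for a prescribed accuracy. For fixed $\gamma\in(0,1/2]$, the least fixed dimension in which all weighted trees with $n$ vertices have distortion $O(n^\gamma)$ is $\lceil1/\gamma\rceil$. The earlier bounds left open whether one more dimension is necessary.

\section{Discussions}\label{disc}

\subsection{Relation to Earlier Techniques}

Sending the paths of a tree along well separated directions is the method of Gupta (2000). Lemma \ref{slopes} is a version of that method, arranged so that the pairs which it fails to separate are known exactly. The upper bound in terms of $\ell$ in Theorem \ref{leaves} is, for fixed $d$, Gupta's theorem. We derive it again because the same argument gives it. Lemma \ref{walk} is a form of Matou\v{s}ek's (1990) embedding into the line. Allocating periodic slots through residue classes modulo powers of two, as in Lemma \ref{classes}, is standard in pinwheel scheduling (Holte et al., 1989). Trees made of paths with a common endpoint were studied in the plane, with unit lengths, by Babilon et al.\ (2003).

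Cai, Fan and Jiang (2013) relate the closest pair in a random packing of directions to the measure of a cap. Their Poisson approximation enters only through Proposition \ref{random}, and the embedding itself is deterministic. The new ingredients are the allocation in Lemma \ref{flow}, its use in Lemma \ref{share}, and the spacing of the vertices in the lower bound of Theorem \ref{leaves}.

\subsection{Some Remaining Problems}

Our proof lets different branches advance at different speeds, which is possible because they never meet again. It does not apply directly to graphs with cycles. It would be interesting to know whether weighted outerplanar graphs embed into the plane with distortion $O(\sqrt n)$. Planar graphs do not: Bateni et al.\ (2007) proved a lower bound of order $n^{2/3}$. The optimal dependence on $d$ in Theorem \ref{main} is also left open.

\section{Proofs}\label{proofs}

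\subsection{Technical Results}

Fix a root $o$ of $T$. For $u\ne o$, let $u^-$ be the parent of $u$ and let $w(u)=\rho(u,u^-)$. The \emph{depth} of $u$ is $z(u)=\rho(o,u)$, and $T_u$ is the set consisting of $u$ and its descendants. Two vertices $u,v$ are \emph{unrelated} if $T_u\cap T_v=\emptyset$.

A \emph{forest} is a set $F$ of vertices, not containing $o$, such that $T_u\subset F$ for all $u\in F$. It is the disjoint union of the sets $T_v$ with $v\in F$ and $v^-\notin F$. We call such a set a \emph{branch} of $F$, with \emph{top} $v$ and \emph{foot} $v^-$. Different branches may have the same foot. For $u\in F$, let $a(u)$ be the foot of its branch, and call
\[
h(u)=z(u)-z(a(u))>0
\]
the \emph{height} of $u$.

\begin{lemma}\label{walk}
Let $B$ be a rooted weighted tree with $b$ vertices. There is a function $G\geq 0$ on its vertices, vanishing at the root, such that
\begin{itemize}
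\item[{\rm (i).}] $|G(u)-G(v)|\ge\rho(u,v)$ for all $u,v$;
\item[{\rm (ii).}] $|G(u)-G(v)|\le4br$ if every edge of the path from $u$ to $v$ has length at most $r$.
\end{itemize}
\end{lemma}

\noindent\textbf{Proof}. We construct a closed walk at unit speed, starting from the root, and choose for each vertex $u$ a time $G(u)$ at which the walk is at $u$. The root gets time $0$. This will give (i).

For a single vertex take the empty walk. Otherwise let $J$ be the least integer such that all edges have length at most $2^J$, and delete the edges longer than $2^{J-1}$. Follow a tour of $B$ that traverses every edge twice. On first entering one of the resulting components, insert the walk already constructed for that component, rooted at the point of entry. The vertices of the component receive their times from this inserted walk.

For an edge $e$ of length $w_e$ and $j\in\ZZ$, let $N(e,j)$ be the number of integers $i$ with $w_e\le2^i\le2^j$. By induction, the whole walk has length at most $2\sum_e w_eN(e,J)$. It follows, again by induction, that if $B'$ is a component formed by the edges of length at most $2^j$, then $G(B')$ lies in an interval of length at most $2\sum_{e\in B'}w_eN(e,j)$. If $N(e,j)=k\ge1$, then $w_eN(e,j)\le k2^{j-k+1}\le2^j$. So the interval has length at most $2b2^j$. Taking $r\le2^j<2r$ gives (ii).\done

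The next lemma divides a unit of capacity among the subtrees of a forest. Each vertex passes all of its share to its children.

\begin{lemma}\label{flow}
Let $F$ be a forest with at most $m$ vertices. There are numbers $\mu(u)\ge1$ and half-open intervals $I(u)\subset[0,1/2)$ of length $\mu(u)/(2m)$, for $u\in F$, such that
\begin{itemize}
\item[{\rm (i).}] $I(u)\cap I(v)=\emptyset$ if $u$ and $v$ are unrelated;
\item[{\rm (ii).}] $\sum_v1/\mu(v)\le1$, where $v$ runs over the path from the top of a branch to any vertex of that branch, both ends included.
\end{itemize}
\end{lemma}

\noindent\textbf{Proof}. For the top $v$ of a branch put $\mu(v)=|T_v|$. These numbers sum to at most $m$, so the tops can be given disjoint intervals. For a child $v$ of $u\in F$ put
\[
\mu(v)=\mu(u)\,\frac{|T_v|}{|T_u|-1}.
\]
The values at the children sum to $\mu(u)$, so we can partition $I(u)$ among them. This gives (i). By induction, $\mu(v)\ge|T_v|\ge1$.

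The quantity $\nu(u)=|T_u|/\mu(u)$ equals $1$ at a top, and $\nu(v)=\nu(u)-1/\mu(u)$ for a child $v$ of $u$. Hence the sum in (ii), for the path ending at $u$, telescopes to $1-(|T_u|-1)/\mu(u)\le1$.\done

\begin{lemma}\label{classes}
To every nonempty half-open interval $I\subset[0,1)$ one can assign a residue class $R(I)\subset\ZZ$, of modulus at most $4/|I|$, so that disjoint intervals receive disjoint classes.
\end{lemma}

\noindent\textbf{Proof}. Choose $k$ with $|I|/4<2^{-k}\le|I|/2$. Then $I$ contains a dyadic interval of length $2^{-k}$, consisting of the numbers whose binary expansion begins with $0.b_1\cdots b_k$. Let $R(I)$ be the class of $\sum_{j=1}^kb_j2^{j-1}$ modulo $2^k$. The words of two disjoint dyadic intervals differ in a position common to both, so their classes are disjoint.\done

The following is the main step. No attempt is made to optimize the constants.

\begin{lemma}\label{share}
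Let $F$ be a forest with at most $m$ vertices, and put $M=16000m$. There is a real function $\zeta$ on $F$ and on its feet, equal to $z$ on the feet, with the following properties. Write $g(u)=\zeta(u)-z(a(u))$ for $u\in F$.
\begin{itemize}
\item[{\rm (i).}] $h(u)\le g(u)\le3h(u)$ for all $u\in F$.
\item[{\rm (ii).}] $|\zeta(u)-\zeta(u^-)|\le3w(u)$ for all $u\in F$.
\item[{\rm (iii).}] If $u,v\in F$ and $1/6<h(u)/h(v)<6$, then
\[
M|\zeta(u)-\zeta(v)|\ge
\begin{cases}
\rho(u,v),&\text{if $u$ and $v$ are in the same branch;}\\
h(u)+h(v),&\text{otherwise.}
\end{cases}
\]
\end{itemize}
\end{lemma}

\noindent\textbf{Proof}. We construct $x=M\zeta$, starting with $x=Mz$ on the feet. Let $\mu$ and $I$ be as in Lemma \ref{flow}.

\medskip\noindent\emph{Step 1: clusters.} For $u\in F$, call the edge $\{u^-,u\}$ \emph{short} if
\[
w(u)\le\frac{h(u)}{2\mu(u)},
\]
and \emph{long} otherwise. The edge from a foot to a top is long, since there $w=h$. Heights increase along downward paths, so Lemma \ref{flow}(ii) gives
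\begin{equation}\label{short}
\text{the short edges between $a(u)$ and $u$ have total length at most $h(u)/2$.}
\end{equation}
A \emph{cluster} is a component of $F$ formed by the short edges. Its \emph{head} is its vertex of least depth. The \emph{scale} of a cluster $B$ with head $v$ is the number $\theta\in2^{\ZZ}$ with $\theta\le h(v)<2\theta$. By (\ref{short}), every $u\in B$ has $h(u)-h(v)\le h(u)/2$. Moreover, the edge $\{v^-,v\}$ is long. Therefore
\begin{equation}\label{scale}
\theta\le h(u)<4\theta\quad(u\in B),\qquad\theta<2\mu(v)w(v).
\end{equation}

\medskip\noindent\emph{Step 2: slots.} For $\theta\in2^{\ZZ}$ and $i\in\ZZ$, the \emph{slot} of scale $\theta$ and index $i$ is the interval of length $2\theta$ with left endpoint $160\theta(2i+1)$. Consider two different slots, of scales $\theta'\le\theta\le16\theta'$. Their left endpoints are multiples of $160\theta'$. They are different multiples, because for $\theta>\theta'$ one is even and the other is odd. So the left endpoints differ by at least $10\theta$, and
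\begin{equation}\label{gap}
\text{the distance between the two slots is at least }8\theta.
\end{equation}

Give the clusters $B$ disjoint half-open intervals $J(B)\subset[1/2,1)$ of length $|B|/(2m)$. Let $B$ be a cluster with head $v$ and scale $\theta$. Among the slots of scale $\theta$, the \emph{entry slots} of $B$ are those with index in $R(I(v))$. The \emph{private slots} of $B$ are those with index in $R(J(B))$. By Lemma \ref{classes}, the spacing between the left endpoints of consecutive slots is at most
\begin{equation}\label{period}
\frac{2560\,\theta m}{\mu(v)}\ \text{ for entry slots},\qquad\frac{2560\,\theta m}{|B|}\ \text{ for private slots}.
\end{equation}

\medskip\noindent\emph{Step 3: placement.} We treat the clusters from the feet downward. Let $B$ have head $v$, scale $\theta$ and $b$ vertices, and suppose that $x(v^-)$ has been defined. Let $p_0$ be the first left endpoint of an entry slot of $B$ such that
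\[
p_0\ge x(v^-)+2Mw(v).
\]
Let $p_1<p_2<\cdots$ be the successive left endpoints of private slots of $B$ to the right of $p_0$.

Take the function $G$ of Lemma \ref{walk} for $B$ rooted at $v$. Split $B$ into \emph{pieces}, the components formed by its edges of length at most $\theta/(4b)$. On each piece $G$ varies by at most $\theta$. Let $G_*(u)$ be the minimum of $G$ on the piece containing $u$, and put $k(u)=\lfloor G_*(u)/\theta\rfloor$. Then $0\le G(u)-k(u)\theta<2\theta$. Define
\begin{equation}\label{place}
x(u)=p_{k(u)}+G(u)-k(u)\theta,\qquad u\in B.
\end{equation}
Thus $x(u)$ lies in the slot starting at $p_{k(u)}$, and we say that $u$ is \emph{assigned} to that slot. Note that $x(v)=p_0$ and $x(u)\ge x(v)$ for all $u\in B$.

\medskip\noindent\emph{Step 4: proof of (i) and (ii).} By (\ref{scale}) and (\ref{period}), the long edge above the head $v$ satisfies
\begin{equation}\label{long}
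2Mw(v)\le x(v)-x(v^-)\le2Mw(v)+5120\,mw(v)\le3Mw(v).
\end{equation}
Now let $\{u,u'\}$ be an edge of length $r$ inside $B$. Lemma \ref{walk} gives $|G(u)-G(u')|\le4br$. If $u$ and $u'$ are in the same piece, then $|x(u)-x(u')|\le4br\le Mr$. Otherwise $\theta<4br$, and
\[
|k(u)-k(u')|\le\frac{4br+\theta}{\theta}+1\le\frac{12br}{\theta}.
\]
By (\ref{period}) and (\ref{place}),
\[
|x(u)-x(u')|\le\frac{12br}{\theta}\cdot\frac{2560\,\theta m}{b}+2\theta\le30728\,mr\le2Mr.
\]
This proves (ii). Summing (ii) along the path from $a(u)$ to $u$ gives $g(u)\le3h(u)$.

For the lower bound, recall that $x$ is smallest at the head of each cluster. By (\ref{long}), $x(u)-x(a(u))$ is therefore at least $2M$ times the total length of the long edges between $a(u)$ and $u$. By (\ref{short}), this is at least $Mh(u)$. So (i) holds. The same reasoning shows that
\begin{equation}\label{later}
x(v')>x(v)\quad\text{if $v,v'$ are different heads and $v'\in T_v$.}
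\end{equation}

\medskip\noindent\emph{Step 5: proof of (iii).} We claim that no slot is used by two clusters. The interval $J(B)$ is disjoint from all the intervals $I(u)$ and from $J(B')$ for $B'\ne B$. So a private slot of $B$ is used by no other cluster. Clusters with unrelated heads have no common entry slot, by Lemma \ref{flow}(i). Finally, a cluster uses only one entry slot, whose left endpoint is the value of $x$ at its head. For related heads these values differ, by (\ref{later}). The claim follows.

Let $u,v\in F$ satisfy $1/6<h(u)/h(v)<6$. If they are assigned to the same slot, then they lie in the same cluster and $k(u)=k(v)$. In that case
\[
|x(u)-x(v)|=|G(u)-G(v)|\ge\rho(u,v).
\]
Otherwise let $\theta'\le\theta$ be the scales of their clusters. By (\ref{scale}), $\theta<24\theta'$, and hence $\theta\le16\theta'$. By (\ref{gap}) and (\ref{scale}),
\[
|x(u)-x(v)|\ge8\theta\ge h(u)+h(v).
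\]
If $u$ and $v$ are in the same branch, the right side is at least $\rho(u,v)$. This proves (iii).\done

\subsection{Proofs of the Results in Section \ref{fixed}}

\noindent\textbf{Proof of Proposition \ref{random}}. Distances from the center are preserved. The distance between two leaves whose images form an angle $\Theta$ is multiplied by $\sin(\Theta/2)$. Hence $\mathrm{dist}(f)=1/\sin(\Theta_{\min}/2)$, where $\Theta_{\min}$ is the smallest of the angles. Theorem 2 of Cai, Fan and Jiang (2013) states that
\[
P\big(\ell^{2/(d-1)}\Theta_{\min}\le y\big)\to1-e^{-Ky^{d-1}},\qquad y\geq 0.
\]
Since $\sin t\sim t$ as $t\to0$, the conclusion follows on taking $y=2/x$.\done

We now construct the embedding. Let $T$ have at least two vertices, at most $n$ vertices and at most $\ell$ leaves. The two upper bounds are treated together, by marking a set of vertices in one of two ways.
\begin{itemize}
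\item[(A)] Mark all vertices other than $o$. Put $D=\lceil n^{1/d}\rceil$ and $N_i=D^{d-i}$.
\item[(B)] Mark the vertices without children. Put $D=\lceil\ell^{1/(d-1)}\rceil$ and $N_i=D^{d-1-i}$.
\end{itemize}
In both cases every set $T_u$ contains a marked vertex, and there are at most $N_0$ marked vertices.

\medskip\noindent\emph{The slopes.} For $0\le i\le d-1$ we define a family of disjoint forests of \emph{level} $i$, each with at most $N_i$ marked vertices. The only forest of level $0$ consists of all vertices other than $o$.

Let $1\le i\le d-1$, and let $F$ be a forest of level $i-1$. List its marked vertices branch by branch, in depth-first order within each branch. The branches are taken in order of \emph{nonincreasing} depth of their feet. Cut the list into at most $D$ consecutive blocks of size at most $N_i$, numbered $1,2,\dots$. For $u\in F$, let $\beta_-(u)$ and $\beta_+(u)$ be the first and the last block containing a marked vertex of $T_u$, and put
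\[
s_i(u)=\beta_-(u)+\beta_+(u).
\]
The nonempty sets $\{u\in F:\beta_-(u)=\beta_+(u)=\beta\}$ are the forests of level $i$ inside $F$. They are closed under taking descendants, and each has at most $N_i$ marked vertices. If $u$ lies in no forest of level $i-1$, put $s_i(u)=0$. Thus $0\le s_i\le2D$.

Suppose that $u,v\in F$ are unrelated, and that the marked vertices of $T_u$ are listed before those of $T_v$. Then $\beta_-(u)\le\beta_+(u)\le\beta_-(v)\le\beta_+(v)$. Hence
\begin{equation}\label{order}
s_i(v)\ge s_i(u),\quad\text{with equality only if $u,v$ lie in the same forest of level $i$.}
\end{equation}

\medskip\noindent\emph{The new depths.} Call the forests of level $d-1$ \emph{groups}. From now on, $a(u)$ and $h(u)$ refer to the group containing $u$. In case (A) a group has at most $D$ vertices, and we define $\zeta$ on it by Lemma \ref{share} with $m=D$. In case (B) a group is a single downward path, and $\zeta=z$ satisfies the conclusions of that lemma with $m=D$. Outside the groups put $\zeta=z$. This is consistent, because the groups are disjoint and closed under taking descendants, so that no foot of a group lies in a group. For all vertices,
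\begin{equation}\label{zeta}
\zeta(u)\ge z(u),\qquad|\zeta(u)-\zeta(u^-)|\le3w(u)\quad(u\neq o).
\end{equation}

\medskip\noindent\emph{The map.} The \emph{track} of a vertex $u$ assigns a vertex $e_u(t)$ to each time $0<t\le\zeta(u)$. If $u$ is in no group, $e_u(t)$ is the vertex $v$ on the path from $o$ to $u$ with $z(v^-)<t\le z(v)$. If $u$ is in a group, its track is that of $a(u)$ up to time $z(a(u))$. After that time, $e_u(t)$ is the top of the branch of the group that contains $u$. Define
\begin{equation}\label{map}
y_i(u)=\int_0^{\zeta(u)}s_i(e_u(t))\,dt,\qquad
f(u)=\big(\sqrt d\,D\,\zeta(u),\,y_1(u),\dots,y_{d-1}(u)\big).
\end{equation}
Geometrically, each branch of a group is placed on a ray that starts at the image of its foot.

For two vertices $u$ and $v$, write
\[
\Delta=|\zeta(u)-\zeta(v)|,\qquad Y=\sum_{i=1}^{d-1}|y_i(u)-y_i(v)|.
\]
Let $z_0$ be the depth of their last common ancestor, and let $z_1=\min\{\zeta(u),\zeta(v)\}$. Then $z_1\ge z_0$ by (\ref{zeta}).

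\begin{lemma}\label{slopes}
Suppose that $u$ and $v$ are not in the same branch of a group. Let $\tau$ be the infimum of the times $t\in(z_0,z_1)$ at which $e_u(t)$ and $e_v(t)$ lie in the same group, with $\tau=z_1$ if there is no such time. Then
\[
\tau-z_0\le Y+2(d-1)D\Delta.
\]
\end{lemma}

\noindent\textbf{Proof}. We may assume that $z_1>z_0$. The last common ancestor $q$ of $u$ and $v$ lies in no group, so the two tracks agree up to time $z_0$. Also $q\neq u,v$, since $\zeta(q)=z_0$. On $(z_0,z_1)$ the tracks therefore lie in the subtrees of two different children of $q$.

Define $\tau_i$ in the same way as $\tau$, with forests of level $i$ in place of groups. Tracks move only downward, so a track never leaves a forest that it has entered. Hence
\[
z_0=\tau_0\le\tau_1\le\cdots\le\tau_{d-1}=\tau.
\]
We claim that, for $1\le i\le d-1$,
\begin{equation}\label{claim}
\Big|\int_{z_0}^{z_1}\big[s_i(e_v(t))-s_i(e_u(t))\big]\,dt\Big|\ge\tau_i-\tau_{i-1}.
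\end{equation}
This is trivial if $\tau_{i-1}=z_1$. Otherwise both tracks lie in one forest $F$ of level $i-1$ on $(\tau_{i-1},z_1)$.

If $q\in F$, then $\tau_{i-1}=z_0$. After exchanging $u$ and $v$ if necessary, the child of $q$ leading to $u$ has its subtree listed before that of the child leading to $v$.

If $q\notin F$, the tracks enter different branches of $F$. They do so at the depths $\alpha_u,\alpha_v\ge z_0$ of the feet of these branches. We may assume that the branch of $u$ is listed first. By the order of the branches, $\alpha_u\ge\alpha_v$, and so $\tau_{i-1}=\alpha_u$. Before time $\alpha_u$, the vertex $e_u(t)$ lies in no forest of level $i-1$, so that $s_i(e_u(t))=0$. The integrand in (\ref{claim}) is therefore nonnegative on $(z_0,\tau_{i-1})$.

In both cases, (\ref{order}) applies to $e_u(t)$ and $e_v(t)$ for $t\in(\tau_{i-1},z_1)$. The integrand is nonnegative on this interval, and it is at least $1$ on $(\tau_{i-1},\tau_i)$. This proves (\ref{claim}).

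Only one of the tracks continues beyond $z_1$, and it does so for a time $\Delta$. Hence
\[
|y_i(u)-y_i(v)|\ge\tau_i-\tau_{i-1}-2D\Delta.
\]
Summing over $i$ completes the proof.\done

\noindent\textbf{Proof of Theorem \ref{main}}. We show, in both cases (A) and (B), that the map (\ref{map}) has distortion at most a universal constant times $dD$.

The tracks of $u$ and $u^-$ agree as long as both are defined. So (\ref{zeta}) gives $|y_i(u)-y_i(u^-)|\le6Dw(u)$, and therefore $\|f(u)-f(u^-)\|^2\le45\,dD^2w(u)^2$. Summing along paths,
\begin{equation}\label{upper}
\|f(u)-f(v)\|\le7\sqrt d\,D\,\rho(u,v)\quad\text{for all }u,v.
\end{equation}

For the opposite inequality, we claim that
\begin{equation}\label{lower}
\rho(u,v)\le4Y+25000\,dD\Delta.
\end{equation}

Suppose first that $u$ and $v$ are in the same branch of a group, with $h(u)\ge h(v)$. If $h(u)<6h(v)$, Lemma \ref{share}(iii) gives $\rho(u,v)\le16000D\Delta$. Otherwise Lemma \ref{share}(i) gives $\Delta\ge h(u)-3h(v)\ge h(u)/2$, and so $\rho(u,v)\le2h(u)\le4\Delta$. Thus (\ref{lower}) holds.

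In the remaining case Lemma \ref{slopes} applies. By (\ref{zeta}),
\begin{equation}\label{rho}
\rho(u,v)=z(u)+z(v)-2z_0\le2(z_1-z_0)+\Delta.
\end{equation}
We next show that
\begin{equation}\label{rest}
z_1-\tau\le(\tau-z_0)+24000D\Delta.
\end{equation}
This is clear if $\tau=z_1$. If $\tau<z_1$, then $u$ and $v$ lie in different branches of the same group. Both feet have depth at least $z_0$, and $\tau=\max\{z(a(u)),z(a(v))\}$. Consequently,
\[
z_1-\tau\le\min\{g(u),g(v)\},\qquad|z(a(u))-z(a(v))|\le\tau-z_0.
\]
Assume that $h(u)\ge h(v)$. If $h(u)<6h(v)$, then parts (i) and (iii) of Lemma \ref{share} give
\[
g(v)\le\tfrac32\big(h(u)+h(v)\big)\le24000D\Delta.
\]
If $h(u)\ge6h(v)$, then $g(u)\ge2g(v)$, and so
\[
g(v)\le g(u)-g(v)\le\Delta+|z(a(u))-z(a(v))|\le\Delta+(\tau-z_0).
\]
This proves (\ref{rest}). Combining (\ref{rho}), (\ref{rest}) and Lemma \ref{slopes}, we obtain
\[
\rho(u,v)\le4(\tau-z_0)+48001D\Delta\le4Y+(8d+48001)D\Delta,
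\]
which gives (\ref{lower}) because $d\ge2$.

By (\ref{map}) and the Cauchy--Schwarz inequality, both $Y$ and $dD\Delta$ are at most $\sqrt d\,\|f(u)-f(v)\|$. So (\ref{upper}) and (\ref{lower}) imply
\begin{equation}\label{final}
\mathrm{dist}(f)\le7\cdot25004\,dD.
\end{equation}
In case (A) we have $D\le2n^{1/d}$, and the upper bound follows.

For the lower bound, take the star with $n$ vertices and unit edges, and an embedding with distortion $S$. Rescale the embedding so that it contracts no distance and expands none by more than $S$. The open balls of radius $1/2$ around the $n$ images are disjoint and lie in a ball of radius $S+1/2$. Hence $n\le(2S+1)^d$.\done

\noindent\textbf{Proof of Theorem \ref{leaves}}. The upper bound is (\ref{final}), applied in cases (A) and (B).

For the lower bound put
\[
S=\big\lfloor\min\{n^{1/d},\ell^{1/(d-1)}\}/168\big\rfloor.
\]
There is nothing to prove if $S\le1$, since every distortion is at least $1$. For $S\ge2$ it suffices to exhibit an admissible tree that needs distortion at least $S$.

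Join $L=28d(3S)^{d-1}$ paths, called legs, at a root $o$. On each leg place a vertex at every depth in the set
\[
\mathcal R=\{1,2,\dots,S\}\cup\{(S/i)^2:\ i\in\ZZ,\ \sqrt S\le i\le S\}\subset[1,S].
\]
Since $28d\le56^{d-1}$, the tree has $L\le(168S)^{d-1}\le\ell$ leaves. It has at most $1+2SL\le(168S)^d\le n$ vertices.

Let $r'<r$ be consecutive elements of $\mathcal R$. The integer $i=\lfloor S/\sqrt r\rfloor+1$ satisfies $\sqrt S\le i\le S$ and $(S/i)^2<r$. Hence
\[
r'\ge(S/i)^2\ge r(1+\sqrt r/S)^{-2}\ge r(1-2\sqrt r/S).
\]
As $\mathcal R$ also contains the integers up to $S$, we get
\begin{equation}\label{spacing}
r-r'\le\min\{1,\,2r^{3/2}/S\}.
\end{equation}

Suppose that some embedding $f$ has distortion less than $S$. Normalize it so that $f(o)=0$, no distance is contracted, and every distance is expanded by a factor less than $S$. On each leg, the first vertex is then mapped into the open ball of radius $S$ around $0$, and the last vertex is not. Select on each leg the first vertex $v$ with $\|f(v)\|\ge S$. If its depth is $r$, then $1<r\le S$, and (\ref{spacing}) gives
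\[
S\le\|f(v)\|\le S+\min\{S,2r^{3/2}\}.
\]

Let $L_j$ be the number of legs whose selected vertex has depth in $[2^j,2^{j+1})$, where $j\ge0$ and $2^j\leq S$. Any two of these vertices are at distance at least $2^{j+1}$. So the open balls of radius $2^j$ around their images are disjoint. These balls lie in a spherical shell of outer radius at most $3S$ and thickness at most
\[
2\cdot2^j+2\cdot2^{3(j+1)/2}\le8\cdot2^{3j/2}.
\]
Comparing volumes gives $L_j2^{jd}\le8d(3S)^{d-1}2^{3j/2}$. Since $d\ge2$,
\[
L=\sum_{j}L_j\le8d(3S)^{d-1}\sum_{j\ge0}2^{-j/2}<28d(3S)^{d-1}=L.
\]
This contradiction completes the proof.\done

\subsection{Proofs of the Results in Sections \ref{grow} and \ref{appl}}

\noindent\textbf{Proof of Corollary \ref{growing}}. Theorem \ref{leaves} with $\ell=n$ gives $\log c_d(n)=d^{-1}\log n+O(\log d)$, which implies (i). It also gives
\[
\frac{c_d(n)}{n^{1/(d-1)}}\le Cd\exp\Big\{-\frac{\log n}{d(d-1)}\Big\},
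\]
and the right side tends to zero under the assumption of (ii).\done

\noindent\textbf{Proof of Corollary \ref{subset}}. Take the smallest subtree containing the given points. Suppress each vertex of degree two that is not one of them, merging its two edges and adding their lengths. The distances between the given points do not change. All leaves of the resulting tree are given points, so it has fewer than $n$ vertices of degree at least three, and at most $2n$ vertices in all. Now apply Theorem \ref{main}.\done

\end{document}
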